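\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\newtheorem{theorem}{Theorem}

\title{Gaussian random particles under power kernels:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Gaussian particle is a star-shaped random set whose radial function is a
smoothed Gaussian measure on the sphere. Hansen, Thorarinsdottir, Ovcharov,
Gneiting and Richards showed that a power kernel with parameter $q \in (0,1)$
yields fractal index $2-2q$, and hence a surface of Hausdorff dimension $2+q$,
and they found the leading constant of the variogram. We give a short proof of
the full result. After a reflection, the triangle inequality is all that is
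needed to pass to the limit, and the constant reduces to a beta integral. A
direct proof of the relation between fractal index and Hausdorff dimension is
included.
\end{abstract}

\section{Introduction} \label{sec:introduction}

Dust grains, tumours and planets can all be described by recording, in each
direction, the distance from a centre to the boundary. Stochastic models for
such objects should be able to reproduce the roughness of the boundary.
\citet{Hansen2015} achieved this with a kernel model, which belongs to the
class of L\'evy based growth models of \citet{Jonsdottir2008}.
\citet{Alegria2019} subsequently allowed the roughness to vary over the surface.

The model is as follows. Let $\Sphere^2$ be the unit sphere in $\R^3$, with
great circle distance $d$ and surface measure $\mathrm{d}v$, and put
\begin{equation} \label{eq:model}
X(u) = \int_{\Sphere^2} k(d(v,u)) \, L(\mathrm{d}v), \qquad u \in \Sphere^2.
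\end{equation}
Here $k$ is a kernel, and $L$ is an independently scattered Gaussian measure
with mean $\mu$ and variance $\sigma^2 > 0$ per unit area. For a truncation
level $c > 0$, the Gaussian particle is the set
\[
Y_c = \{ ru : u \in \Sphere^2, \ 0 \leq r \leq X_c(u) \},
\qquad X_c(u) = \max(c, X(u)).
\]

The main result of \citet{Hansen2015} is that power kernels produce surfaces of
every Hausdorff dimension strictly between 2 and 3. It combines a general
dimension formula (Theorem~\ref{thm:Hausdorff} below) with the exact behaviour
of the correlation function at the origin (Theorem~\ref{thm:power}). Most of
the work lies in the second theorem. Its original proof, the only one known to
us, has six lemmas, which include remainder estimates for a Taylor expansion of
a negative power of the great circle distance. The constant is then found by
means of Bessel and hypergeometric functions, Kummer's transformation and a
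Mellin transform.

In this paper we prove the same theorem without these tools. We write the
variogram as the integral of a squared difference of two kernels and keep only
the hemisphere on which the difference is positive. On that hemisphere the
triangle inequality gives an integrable majorant. The limit is again the
integral of a square, and it can be evaluated by Tonelli's theorem.

Several ingredients come from earlier work. The rescaling of the polar angle
and the representation of a power as a mixture of Gaussian functions are both
used by \citet{Hansen2015}; the latter device is classical
\citep[Section~5.9]{LiebLoss2001}. For moving averages in the plane,
\citet[Theorem~2.1]{Heinrich2019} express the leading term of the variogram
through the same integral of a square that appears in \eqref{eq:limit} below,
and related planar results are due to \citet{HansenThorarinsdottir2013}. This
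integral also is the variance constant of the moving average fractional fields
considered by \citet{Benassi2004}. Our contribution is the short route from the
sphere to this integral, and from there to both forms of the constant.

Section~\ref{sec:preliminaries} sets up notation and records the reflection
identity. Section~\ref{sec:Hausdorff} treats the Hausdorff dimension, and
Section~\ref{sec:power} states the result on power kernels, which is proved in
the Appendix. Section~\ref{sec:discussion} closes with a discussion.

\section{Preliminaries} \label{sec:preliminaries}

Throughout we suppose that
\[
c_2 = \int_{\Sphere^2} k(d(v,u))^2 \dd v
    = 2\pi \int_0^\pi k(\lambda)^2 \sin\lambda \dd\lambda
\]
is finite and positive. The field \eqref{eq:model} then is Gaussian with
constant mean and variance $\sigma_X^2 = \sigma^2 c_2$. Its values at points
$u$ and $u'$ with $d(u,u') = \theta$ have correlation
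\begin{equation} \label{eq:C}
C(\theta) = \frac{1}{c_2} \int_{\Sphere^2} k(d(v,u)) \, k(d(v,u')) \dd v.
\end{equation}
Write $y_+^2$ for $(\max(y,0))^2$. For $\theta > 0$ we have
\begin{align}
C(0) - C(\theta)
& = \frac{1}{2c_2} \int_{\Sphere^2} \big( k(d(v,u)) - k(d(v,u')) \big)^2 \dd v
  \notag \\
& = \frac{1}{c_2} \int_{\Sphere^2} \big( k(d(v,u)) - k(d(v,u')) \big)_+^2 \dd v.
  \label{eq:reflection}
\end{align}
The first equality follows on expanding the square. The second holds because
the reflection that exchanges $u$ and $u'$ preserves the surface measure and
reverses the sign of the difference.

We use polar coordinates with pole $u$, in which $\lambda = d(v,u)$, the
longitude $\phi \in (-\pi,\pi]$ is measured from a meridian through $u'$, and
$\mathrm{d}v = \sin\lambda \dd\phi \dd\lambda$. The distance
$a = a(\theta,\lambda,\phi) = d(v,u')$ is even in $\phi$. By the spherical law
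of cosines and the triangle inequality,
\begin{equation} \label{eq:triangle}
\cos a = \cos\theta \cos\lambda + \sin\theta \sin\lambda \cos\phi
\qquad \text{and} \qquad
a \leq \lambda + \theta.
\end{equation}

\section{Hausdorff dimension} \label{sec:Hausdorff}

Let $X$ now be any isotropic Gaussian random field on $\Sphere^2$, so that it
has constant mean, constant variance $\sigma_X^2 > 0$, and a correlation
function $C$ that depends on the distance only. Its fractal index is $\alpha$
if $(C(0) - C(\theta))/\theta^\alpha$ has a finite and positive limit as
$\theta \downarrow 0$.

\citet{Hansen2015} obtain the dimension of the graph of $X$ by stereographic
projection from a Euclidean theorem of \citet{XueXiao2011}. No such transfer is
needed, because the classical argument for Gaussian graphs
\citep[Chapter~8]{Adler1981} can be run on the whole sphere at once. It rests
on two standard facts.

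\begin{itemize}
\item \emph{The Kolmogorov--Chentsov theorem}
\citep[Section~4]{LangSchwab2015}. Suppose that $\beta \in (0,1]$,
$p > 2/\beta$, and $\EE |X(u) - X(u')|^p \leq M d(u,u')^{\beta p}$ for a
constant $M$ and all $u, u' \in \Sphere^2$. Then $X$ has a version that is
H\"older continuous of every order less than $\beta - 2/p$.
\item \emph{The energy criterion} \citep[Theorem~4.13]{Falconer1990}. If a
compact subset of a Euclidean space carries a finite nonzero measure $\nu$ with
$\iint \|z - z'\|^{-s} \, \nu(\mathrm{d}z) \, \nu(\mathrm{d}z') < \infty$,
then its Hausdorff dimension is at least $s$.
\end{itemize}

As usual, the theorem refers to the continuous version of $X$, whose existence
is shown in the proof.

\begin{theorem}[\citealp{Hansen2015}] \label{thm:Hausdorff}
Suppose that the isotropic Gaussian random field $X$ on $\Sphere^2$ has fractal
index $\alpha \in (0,2]$. Let $c > 0$ and
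$Z_c = \{ (u, X_c(u)) : u \in \Sphere^2 \}$. The following statements hold
almost surely.
\begin{enumerate}
\item[(a)] If $\max_u X(u) \leq c$, then $Z_c = \Sphere^2 \times \{c\}$, which
has Hausdorff dimension $2$.
\item[(b)] If $\max_u X(u) > c$, then $Z_c$ has Hausdorff dimension
$3 - \frac{\alpha}{2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (b) needs an argument. Put $r = \|u - u'\|$, so that
$r \leq d(u,u') \leq \pi r/2$. The increment $\Delta = X(u) - X(u')$ is centred
and normal with variance $2\sigma_X^2 \, (C(0) - C(d(u,u')))$. This variance is
at most a constant multiple of $r^\alpha$, and for $r$ below some $r_0 > 0$ it
is at least a positive constant multiple of $r^\alpha$.

By the upper estimate, $\EE |\Delta|^p \leq M_p \, r^{\alpha p/2}$ for every
$p > 0$. Hence $X$ has a continuous version, and almost surely $X$ and $X_c$
are H\"older continuous of every order $\gamma \in (0,\frac{\alpha}{2})$. Cover
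the sphere by $O(\epsilon^{-2})$ caps of radius $\epsilon$. The part of $Z_c$
above each cap is covered by $O(\epsilon^{\gamma-1})$ balls of radius
$2\epsilon$. Thus $Z_c$ has dimension at most $3 - \gamma$, and so at most
$3 - \frac{\alpha}{2}$.

Next, let $1 < s < 3 - \frac{\alpha}{2}$. For $0 < r < r_0$ the density of
$\Delta$ is bounded by $M r^{-\alpha/2}$, whence
\[
\EE \, (r^2 + \Delta^2)^{-s/2}
\leq M r^{-\alpha/2} \int_{\R} (r^2 + y^2)^{-s/2} \dd y
= M' r^{1 - s - \alpha/2}.
\]
For $r \geq r_0$ the left-hand side is at most $r_0^{-s}$. Since
$1 - s - \frac{\alpha}{2} > -2$, the integral
\[
I_s = \int_{\Sphere^2} \int_{\Sphere^2}
\big( \|u - u'\|^2 + (X(u) - X(u'))^2 \big)^{-s/2} \dd u \dd u'
\]
has finite expectation. Almost surely, then, $I_s$ is finite for all rational
$s$ in this range. Fix such a realisation with $\max_u X(u) > c$. The set
$U = \{ u : X(u) > c \}$ is open and nonempty. The image of the surface measure
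on $U$ under $u \mapsto (u, X(u))$ is therefore a finite nonzero measure on
$Z_c$, and its energy is at most $I_s$. The energy criterion shows that $Z_c$
has dimension at least $3 - \frac{\alpha}{2}$.
\end{proof}

The boundary of the particle $Y_c$ is the image of $Z_c$ under
$(u,\rho) \mapsto \rho u$. Since
$\|\rho u - \rho' u'\|^2 = (\rho - \rho')^2 + \rho\rho' \|u - u'\|^2$, this map
is bi-Lipschitz for $c \leq \rho \leq \max_u X_c(u)$, and the two sets have the
same dimension.

\section{Power kernel} \label{sec:power}

For $q \in (0,1)$, the power kernel is
\begin{equation} \label{eq:power}
k(\lambda) = \pi^q \lambda^{-q} - 1, \qquad 0 < \lambda \leq \pi.
\end{equation}
The constant $c_2$ is finite because $q < 1$, and in polar coordinates the
correlation function \eqref{eq:C} reads
\begin{equation} \label{eq:power.correlation}
C(\theta) = \frac{2}{c_2} \int_0^\pi (\pi^q \lambda^{-q} - 1) \sin\lambda
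\int_0^\pi \big( \pi^q a(\theta,\lambda,\phi)^{-q} - 1 \big) \dd\phi \dd\lambda.
\end{equation}
Here and below, the null set on which a distance vanishes is ignored.

\begin{theorem}[\citealp{Hansen2015}] \label{thm:power}
For every $q \in (0,1)$, the function \eqref{eq:power.correlation} has fractal
index $2 - 2q$. More precisely,
\begin{equation} \label{eq:as}
\lim_{\theta \downarrow 0} \frac{C(0) - C(\theta)}{\theta^{2-2q}} = b_q,
\end{equation}
with
\begin{align}
b_q & = \frac{2\pi^{2q}}{c_2} \int_0^\infty x^{1-q} \int_0^\pi
\Big( x^{-q} - (x^2 + 1 - 2x\cos\phi)^{-q/2} \Big) \dd\phi \dd x
\label{eq:bq} \\
& = \frac{\pi^{2q+1}}{c_2 (1-q)^2} \,
\frac{\Gamma(1 - \frac{q}{2})^2 \, \Gamma(q)}
     {\Gamma(\frac{q}{2})^2 \, \Gamma(1-q)}.
\label{eq:explicit}
\end{align}
\end{theorem}

The proof is in the Appendix and does not depend on
Section~\ref{sec:Hausdorff}. Together, the two theorems show that the surface
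of the particle has Hausdorff dimension $2 + q$ almost surely on the event
$\{\max_u X(u) > c\}$. This event has positive probability, since each $X(u)$
is a nondegenerate normal variable.

\section{Discussion} \label{sec:discussion}

The original argument works with the product of one kernel and a difference of
two kernels, which leads to the integral \eqref{eq:bq}. For
$q \leq \frac{1}{2}$ this integral converges only because a term in $\cos\phi$
cancels in the inner integration. To justify the limit one must then exhibit
the cancellation on the sphere, uniformly in $\theta$, and this calls for
second derivatives of the distance. In \eqref{eq:reflection} the difference is
squared, so no cancellation is required, and the positive part removes the
moving singularity at $u'$. The form \eqref{eq:bq} is recovered afterwards, in
the plane.

The argument for the limit applies on the sphere $\Sphere^n$ of any dimension
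$n \geq 1$. The factor $\sin\lambda$ becomes $\sin^{n-1}\lambda$, and the
majorant in \eqref{eq:majorant} becomes $\min(x^{n-1-2q}, x^{n-3-2q})$. The
power kernel thus has fractal index $n - 2q$ whenever
$\max(0, \frac{n}{2} - 1) < q < \frac{n}{2}$. For $n = 1$ this is the index
$1 - 2q$ that \citet{Hansen2015} report for planar particles.

\appendix

\section{Proof of Theorem \ref{thm:power}}

For $z \in \R^2$ put
\[
f(z) = \|z\|^{-q}, \qquad g(z) = \|z - w\|^{-q}, \qquad
\text{where } w = (1,0).
\]
The map $z \mapsto w - z$ preserves area and exchanges $f$ and $g$. We first
express the limit \eqref{eq:as} in terms of
\[
J = \int_{\R^2} (f - g)^2 \dd z = 2 \int_{\R^2} (f - g)_+^2 \dd z,
\]
and then identify it with \eqref{eq:explicit} and with \eqref{eq:bq}.

\subsection{Existence of the limit \eqref{eq:as}}

Insert the kernel \eqref{eq:power} into \eqref{eq:reflection}, where the
additive constant drops out. With $\lambda = \theta x$ and
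$a = a(\theta, \theta x, \phi)$, we get
\[
\frac{C(0) - C(\theta)}{\theta^{2-2q}}
= \frac{2\pi^{2q}}{c_2} \int_0^{\pi/\theta} \int_0^\pi
\big( x^{-q} - (a/\theta)^{-q} \big)_+^2 \, \frac{\sin\theta x}{\theta}
\dd\phi \dd x.
\]
By \eqref{eq:triangle} we have $a/\theta \leq x + 1$. The integrand is
therefore nonnegative and at most
\begin{equation} \label{eq:majorant}
x \, \big( x^{-q} - (x+1)^{-q} \big)^2 \leq \min(x^{1-2q}, x^{-1-2q}),
\end{equation}
which is integrable on $(0,\infty)$ because $0 < q < 1$.

For fixed $x$ and $\phi$ we have $a = O(\theta)$, so the law of cosines in
\eqref{eq:triangle} gives
$a^2 = \theta^2 (x^2 + 1 - 2x\cos\phi) + O(\theta^4)$. In other words,
$a/\theta \to \|z - w\|$ for $z = (x\cos\phi, x\sin\phi)$. By dominated
convergence,
\begin{equation} \label{eq:limit}
\lim_{\theta \downarrow 0} \frac{C(0) - C(\theta)}{\theta^{2-2q}}
= \frac{\pi^{2q}}{c_2} \int_{\R^2} (f - g)_+^2 \dd z
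= \frac{\pi^{2q}}{2c_2} \, J < \infty.
\end{equation}
Clearly $J > 0$, so the fractal index is $2 - 2q$.

\subsection{The closed form \eqref{eq:explicit}}

Euler's integral for the gamma function gives
\[
f(z) - g(z) = \frac{1}{\Gamma(\frac{q}{2})} \int_0^\infty s^{q/2-1} h_s(z) \dd s,
\qquad h_s(z) = \ee^{-s\|z\|^2} - \ee^{-s\|z-w\|^2}.
\]
The sign of $h_s(z)$ does not depend on $s$, so $h_s h_t \geq 0$. Completing
the square in each of the four terms of this product, we find that
\[
\int_{\R^2} h_s h_t \dd z = \frac{2\pi}{s+t} \big( 1 - \ee^{-st/(s+t)} \big).
\]
Tonelli's theorem and the substitution $t = sy$ now yield
\begin{align*}
J & = \frac{2\pi}{\Gamma(\frac{q}{2})^2} \int_0^\infty \frac{y^{q/2-1}}{1+y}
      \int_0^\infty s^{q-2} \big( 1 - \ee^{-sy/(1+y)} \big) \dd s \dd y \\
  & = \frac{2\pi}{\Gamma(\frac{q}{2})^2} \, \frac{\Gamma(q)}{1-q}
      \int_0^\infty \frac{y^{-q/2}}{(1+y)^{2-q}} \dd y
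    = \frac{2\pi}{\Gamma(\frac{q}{2})^2} \, \frac{\Gamma(q)}{1-q} \,
      \frac{\Gamma(1 - \frac{q}{2})^2}{\Gamma(2-q)}.
\end{align*}
The second equality uses
$\int_0^\infty s^{q-2} (1 - \ee^{-\kappa s}) \dd s
= \kappa^{1-q} \, \Gamma(q)/(1-q)$ for $\kappa > 0$, which is an integration by
parts, and the third is the beta integral. As
$\Gamma(2-q) = (1-q) \, \Gamma(1-q)$, the limit \eqref{eq:limit} equals
\eqref{eq:explicit}.

\subsection{The integral form \eqref{eq:bq}}

Let $D_R = \{ z : \|z\| \leq R \}$ with $R > 1$. Both $f$ and $g$ are square
integrable on $D_R$. If the outer integral in \eqref{eq:bq} is stopped at
$x = R$, that expression becomes
\[
\frac{\pi^{2q}}{c_2} \int_{D_R} f \, (f - g) \dd z
= \frac{\pi^{2q}}{2c_2} \left( \int_{D_R} (f - g)^2 \dd z
  + \int_{D_R} (f^2 - g^2) \dd z \right).
\]
The first integral in the bracket tends to $J$ as $R \to \infty$. As for the
second, the lens $D_R \cap (w + D_R)$ is invariant under $z \mapsto w - z$ and
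so contributes zero. The rest of $D_R$ lies in the annulus
$R - 1 \leq \|z\| \leq R$, which has area $O(R)$ and on which
$|f^2 - g^2| = O(R^{-1-2q})$. The second integral is thus $O(R^{-2q})$, and
\eqref{eq:bq} equals the limit \eqref{eq:limit}.

Finally, the outer integral in \eqref{eq:bq} converges absolutely. Indeed, for
large $x$ the inner integrand is $-q x^{-q-1} \cos\phi + O(x^{-q-2})$, and its
first term integrates to zero. \qed

\end{document}
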